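\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\HH}{\mathbb R^N_+}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\gamma^\star}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\Sub}{\mathrm{Sub}}

\title{Sharp Liouville theorems for the fractional truncated Laplacians in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For each fractional truncated Laplacian $\I^\pm_k$ we find all real exponents $p$ for which
$\I^\pm_ku+u^p=0$ has a nontrivial nonnegative viscosity supersolution in the half-space $\HH$.
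The critical values are included and no growth condition is imposed. For $k=N$ the superlinear
threshold is given by the homogeneity of a singular solution, whose existence and uniqueness we
prove without Harnack inequalities or interior regularity estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\geq2$ and $\HH=\{x\in\RN:\,x_N>0\}$. We ask for which $p\in\R$ the problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
\I_k^\pm u+u^p=0 & \text{in }\HH\\
u=0 & \text{in }\RN\setminus\HH
\end{array}\right.
\end{equation}
has a nontrivial viscosity supersolution $u:\RN\to[0,+\infty)$. Nontrivial means $u\not\equiv0$ in
$\HH$ if $p>0$, and $u>0$ in $\HH$ if $p\leq0$.

To define the operators, fix $s\in(0,1)$, write $\delta u(x,z)=u(x+z)+u(x-z)-2u(x)$ and, for a unit
vector $\xi$, set
\[
\I_\xi u(x)=C_s\int_0^{+\infty}\frac{\delta u(x,\tau\xi)}{\tau^{1+2s}}\,d\tau ,
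\]
where $C_s>0$ is the constant of the one-dimensional fractional Laplacian. For $1\leq k\leq N$, let
$\mathcal V_k$ be the compact set of orthonormal frames $E=\{\xi_1,\dots,\xi_k\}$ in $\RN$. Then
\[
\I_Eu=\sum_{i=1}^k\I_{\xi_i}u,\qquad
\I^+_ku=\sup_{E\in\mathcal V_k}\I_Eu,\qquad
\I^-_ku=\inf_{E\in\mathcal V_k}\I_Eu .
\]

These operators were studied in the whole space by Birindelli, Galise and Topp \cite{BGT}. By
\cite[Theorem 3.4, Lemma 3.6 and Proposition 3.7]{BGT},
\begin{equation}\label{radial}
\I^+_k|x|^{-\gamma}=c_k(\gamma)|x|^{-\gamma-2s}\qquad\text{for }x\neq0,\ 0<\gamma<1,
\end{equation}
where $c_k$ does not depend on the dimension. If $k=1$ and $s\geq\frac12$, then $c_k>0$. Otherwise
$c_k$ has a unique zero $\bar\gamma=\bar\gamma(k,s)\in(0,1)$, and it is negative to the left and
positive to the right of $\bar\gamma$. The critical exponent of $\I^+_k$ in $\RN$ is
$1+2s/\bar\gamma$ \cite[Theorem 4.2]{BGT}.

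The closest work to ours is that of Galise and Ishii \cite{GI}, who introduced problem \eqref{P}.
For $\I^+_k$ they proved nonexistence when $0<p<1+\frac{2s}{\bar\gamma+1}$, or when
$0<p<\frac1{1-s}$ if $\bar\gamma$ does not exist. For $\I^-_N$ they proved nonexistence when
$0<p\leq1$ and existence for large $p$. For $p\leq0$ their Liouville theorem requires
$u=o(|x|^{2s/(1-p)})$ at infinity. They asked for a Liouville theorem for $\I^-_N$ with $p>1$, for
better upper bounds on the critical exponent of $\I^+_k$, and for supersolutions for $\I^+_k$ with
$k<N$ and $p<0$.

For uniformly elliptic operators, the sharp exponents in cones are determined by homogeneous
solutions. See \cite{AS,ASS} for second order equations and \cite{NPQ} for integral operators, and
\cite{BQ} for the fractional $p$-Laplacian. Those theories use H\"older estimates and the weak
Harnack inequality which, as pointed out in \cite{GI}, are not available for $\I^\pm_k$. Half-space
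results for linear stable operators with degenerate spectral measure can be found in \cite{BDG,DY}.

\medskip
We determine the exact range of existence for all the operators. For $\I^+_k$ with $k<N$, the
boundary turns out to have no effect.

\begin{theorem}\label{thA}
Let $k<N$ and $p\in\R$, and consider \eqref{P} with the operator $\I^+_k$. If $k=1$ and
$s\geq\frac12$, there is no nontrivial supersolution. In all other cases, a nontrivial
supersolution exists if and only if $p>1+\frac{2s}{\bar\gamma}$.
\end{theorem}

For $k=N$ the boundary does matter, and its effect is measured by a singular solution.

\begin{theorem}\label{thB}
Let $\I$ be $\I^+_N$ or $\I^-_N$. There is exactly one number $\gs=\gs(\I)>0$ for which
\[
\I\Phi=0\ \text{ and }\ \Phi>0\quad\text{in }\HH,\qquad \Phi=0\quad\text{in }\RN\setminus\HH
\]
has a viscosity solution $\Phi\in C(\RN\setminus\{0\})$ that is homogeneous of degree $-\gs$. This
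solution is unique up to a positive factor and is comparable to $x_N^s|x|^{-\gs-s}$ in $\HH$.
Moreover
\begin{equation}\label{bounds}
\bar\gamma(N,s)<\gs(\I^+_N)<1,\qquad N-s<\gs(\I^-_N)<+\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thC}
Let $\I$ be $\I^+_N$ or $\I^-_N$ and let $p\in\R$. Then \eqref{P} has a nontrivial supersolution if
and only if
\[
p<-1\qquad\text{or}\qquad p>1+\frac{2s}{\gs(\I)} .
\]
\end{theorem}

The next statement holds for every operator. It removes the growth restriction of
\cite[Theorem 1.6]{GI} when $-1\leq p\leq0$.

\begin{theorem}\label{thD}
Let $\I$ be any of the operators $\I^\pm_k$, $1\leq k\leq N$. If $-1\leq p<1$, then \eqref{P} has no
supersolution that is positive in $\HH$.
\end{theorem}

For $\I^-_k$ with $k<N$, nontrivial supersolutions exist when $p>0$ and when $p<-1$, by
\cite[Theorems 1.3 and 1.7]{GI}. Theorem \ref{thD} excludes the remaining values. The full picture
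is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|}
\hline
\textbf{Operator} & \textbf{Exponents with a nontrivial supersolution}\\ \hline
$\I^+_1$, $s\geq\frac12$ & none\\ \hline
$\I^+_k$, $k<N$, otherwise & $p>1+2s/\bar\gamma$\\ \hline
$\I^+_N$ and $\I^-_N$ & $p<-1$ \ or \ $p>1+2s/\gs$\\ \hline
$\I^-_k$, $k<N$ & $p<-1$ \ or \ $p>0$\\ \hline
\end{tabular}
\end{center}

This settles the three problems of \cite{GI}, the last one in the negative. The number $\gs$ is a
nonlinear eigenvalue, and we do not have a closed formula for it. By \eqref{bounds}, the superlinear
threshold lies in $(1+2s,1+2s/\bar\gamma)$ for $\I^+_N$ and in $(1,\frac{N+s}{N-s})$ for $\I^-_N$. As
$s\to1^-$, it tends to $3$ for $\I^+_N$ and to the classical value $\frac{N+1}{N-1}$ for $\I^-_N$,
although both operators converge to the Laplacian.

\medskip
Theorem \ref{thA} rests on a simple observation: supersolutions can be restricted to $k$-planes
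parallel to the boundary. For second order equations, restriction theorems are due to Harvey and
Lawson \cite{HL}. For $k=N$ we define $\gs$ as in \cite{ASS,NPQ}, but we replace compactness
estimates by Perron's method \cite{I} and a rigidity property of semicontinuous homogeneous
functions. The main difficulty concerns $\I^-_N$. Its singular solution is not integrable along lines
through the origin, so the equation gives no information on frames containing the radial direction.
We recover the missing estimate by rotating such frames slightly (Proposition \ref{trunc}).

Section \ref{pre} collects definitions and basic lemmas, and Section \ref{hom} proves Theorem
\ref{thB}. Nonexistence is proved in Section \ref{non} and existence in Section \ref{exi}. The limit
$s\to1^-$ is computed in the Appendix.

\medskip\noindent
\textbf{Notations.} We write $d(x)=\max\{x_N,0\}$ and $B_r=B_r(0)$, and $\one_A$ is the indicator
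function of $A$. The \emph{lines} of a frame $E$ through $x$ are the sets $x+\R\xi_i$. We abbreviate
lower and upper semicontinuous to lsc and usc. Homogeneous functions are set equal to $0$ at the
origin. The positive constants $c,C$ may change from line to line.

\section{Some preliminaries}\label{pre}

\begin{definition}
Let $\Omega\subset\RN$ be open, let $\I$ be one of $\I^\pm_k$, and let $u:\RN\to[0,+\infty]$ be
measurable on every line. A function $\varphi\in C^2(\overline B_r(x))$, with
$\overline B_r(x)\subset\Omega$, is a lower (upper) test for $u$ at $x$ if $\varphi(x)=u(x)$ and
$\varphi\leq u$ ($\varphi\geq u$) in $\overline B_r(x)$. Let $u^{\varphi,r}$ be equal to $\varphi$ in
$B_r(x)$ and to $u$ elsewhere. We say that $\I u+f(x,u)\leq0$ in $\Omega$ if $u$ is lsc in $\Omega$ and
\[
\I u^{\varphi,r}(x)+f(x,u(x))\leq0
\]
for every lower test. Subsolutions are defined in the same way, with usc functions, upper tests and
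the opposite inequality.
\end{definition}

This is the definition of \cite{GI} without its growth condition. None is needed, since $u\geq0$
gives $\I_\xi u^{\varphi,r}(x)\in(-\infty,+\infty]$. By monotonicity it is enough to consider small
$r$. By adding $\mp\eps|y-x|^2$ it is enough to consider strict contact. A lsc function that is
finite at some point of an open set has a lower test at some point of that set.

If $u$ is a supersolution of \eqref{P}, so is $u\one_{\HH}$. Hence we always assume that $u=0$ outside
$\HH$, which makes $u$ lsc in $\RN$.

We use two known formulas. For $0<\mu<2s$,
\begin{equation}\label{dmu}
\I_\xi d^\mu=\kappa_\mu|\xi_N|^{2s}d^{\mu-2s}\quad\text{in }\HH,
\end{equation}
where $\kappa_\mu$ has the sign of $\mu-s$ and $\kappa_s=0$; see the proof of
\cite[Proposition 2.9]{GI}. Also, there is $\kappa=\kappa(s)>0$ such that, for all $\xi$, $z$ and $R$,
\begin{equation}\label{tors}
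\I_\xi\big(R^2-|x-z|^2\big)_+^s=-\kappa\quad\text{in }B_R(z).
\end{equation}
This is the one-dimensional formula of \cite[Section 2.6]{BV}, applied on each line. Finally, every
$E\in\mathcal V_N$ satisfies
\begin{equation}\label{frame}
\sum_{i}|\langle\xi_i,e_N\rangle|^{2s}\geq\sum_i\langle\xi_i,e_N\rangle^2=1 .
\end{equation}

\begin{lemma}\label{stab}
Let $f\geq0$ be lsc, and let $u_j\geq0$ satisfy $\I u_j+f(x,u_j)\leq0$ in $\Omega$. Then the lower
relaxed limit $u(x)=\liminf_{j\to\infty,\,y\to x}u_j(y)$ satisfies the same inequality. The index $j$
may also be a continuous parameter.
\end{lemma}

\begin{proof}
Let $\varphi$ be a strict lower test at $x$, with radius $r$. Along a subsequence, $u_j-\varphi$ attains
its minimum over $\overline B_r(x)$ at points $x_j\to x$ with $u_j(x_j)\to u(x)$. Write the inequality
at $x_j$ with radius $r/2$ and a frame $E_j$. For $\I^+_k$ take $E_j$ fixed and arbitrary. For $\I^-_k$
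take $E_j$ almost minimizing and, after passing to a subsequence, convergent. The integrals over
$\tau<r/2$ converge, and Fatou's lemma applies to the integrals over $\tau>r/2$.
\end{proof}

The next two lemmas hold in every dimension $N\geq1$. They apply to $\I^+_N$ as well, since
$\I^-_N\leq\I^+_N$. The first assertion below is the strong minimum principle of \cite{BGT,BGS}.

\begin{lemma}\label{smp}
Let $\Omega$ be connected and let $u\geq0$ satisfy $\I^-_Nu\leq0$ in $\Omega$. If $u>0$ at some point
of $\Omega$, then $u>0$ in $\Omega$. If $u=+\infty$ in some ball contained in $\Omega$, then
$u=+\infty$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $O$ be the interior of $\Omega\cap\{u>0\}$, respectively of $\Omega\cap\{u=+\infty\}$. If
$O\neq\Omega$, there is a ball $B_r(z)\subset O$ whose boundary contains a point
$x_0\in\Omega\setminus O$. Fix $r'$ with $r\sqrt{1-1/N}<r'<r$. Every frame has a line through $x$ at
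distance at most $|x-z|\sqrt{1-1/N}$ from $z$. For $x$ near $x_0$, this line meets
$\overline B_{r'}(z)$ in a segment whose length is bounded below.

In the first case $u(x_0)=0$, and the test $\varphi=0$ gives $\I_N^-u^{\varphi,\rho}(x_0)>0$ for small
$\rho$. In the second case there can be no lower test near $x_0$, so $u=+\infty$ near $x_0$. Both
conclusions are contradictions.
\end{proof}

The following is a variant of the rescaled test function argument used in \cite{GI}.

\begin{lemma}\label{upper}
There is $\Lambda=\Lambda(N,s)$ with the following property. If $p\in\R$, and $0<u<+\infty$ and
$\I^-_Nu+u^p\leq0$ in a neighbourhood of $\overline B_R(z)$, then some $x\in B_R(z)$ satisfies
\[
u(x)\leq u(z)\qquad\text{and}\qquad u(x)^{p-1}\leq\Lambda R^{-2s}.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C^\infty_c(\RN)$ with $0\leq\zeta\leq\zeta(0)=1$ and $\{\zeta>0\}=B_1$. The function
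$(x,E)\mapsto\I_E\zeta(x)$ is continuous. It is positive when $|x|=1$, because some line of $E$ enters
$B_1$. By compactness, $\I^-_N\zeta\geq-\Lambda\zeta$ in $B_1$ for some $\Lambda$.

Let $t$ be the largest number with $u\geq t\zeta((\cdot-z)/R)$. Then $0<t\leq u(z)$, and equality holds
at some $x\in B_R(z)$. There $u(x)\leq t$ and $u(x)^p\leq\Lambda R^{-2s}u(x)$.
\end{proof}

We also need the concavity argument of \cite[Proposition A.1]{GI}, with an extra term that comes from
the exterior condition.

\begin{lemma}\label{power}
Let $U>0$ in $\HH$, $U=0$ elsewhere, and $\I U+f(x)\leq0$ in $\HH$, where $\I$ is one of $\I^\pm_k$. For
$\theta\in(0,1)$, the function $V=U^\theta$ satisfies
\[
\I V+\theta U^{\theta-1}f+c_0\,d^{-2s}V\leq0\quad\text{in }\HH,
\]
where $c_0=\frac{(1-\theta)C_s}{2s}$ if $k=N$ and $c_0=0$ if $k<N$.
\end{lemma}

\begin{proof}
Let $\varphi>0$ be a lower test for $V$ at $x$. Set $\psi=V^{\varphi,r}$ and $a=U(x)$. Then
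$\varphi^{1/\theta}$ is a lower test for $U$. By concavity, and since $\psi=0$ outside $\HH$,
\[
\psi(y)-\psi(x)\leq\theta a^{\theta-1}\big(\psi^{1/\theta}(y)-a\big)-(1-\theta)a^\theta\,\one_{\RN\setminus\HH}(y).
\]
The line $x+\tau\xi$ leaves $\HH$ at $|\tau|=d(x)/|\xi_N|$. Integrating along it,
\[
\I_\xi\psi(x)\leq\theta a^{\theta-1}\I_\xi\psi^{1/\theta}(x)-\frac{(1-\theta)C_s}{2s}|\xi_N|^{2s}d(x)^{-2s}a^\theta .
\]
Sum over a frame, and use \eqref{frame} if $k=N$.
\end{proof}

\section{Homogeneous solutions}\label{hom}

In this section $\I$ is $\I^+_N$ or $\I^-_N$, and
\[
J=(0,1)\quad\text{if }\I=\I^+_N,\qquad J=(1,+\infty)\quad\text{if }\I=\I^-_N .
\]
Semicontinuity refers to $\RN\setminus\{0\}$. Let $\mathcal H_\gamma$ be the set of functions with values
in $[0,+\infty]$ that are homogeneous of degree $-\gamma$ and vanish outside $\HH$. For
$w\in\mathcal H_\gamma$ put $\|w\|=\sup_{|x|=1}w$. We introduce two classes.
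\begin{itemize}
\item $\Sup_\gamma$ consists of the lsc functions $U\in\mathcal H_\gamma$ with $\I U\leq0$ in $\HH$ that are
neither identically $0$ nor identically $+\infty$ in $\HH$. They are positive in $\HH$ by Lemma \ref{smp}.
\item $\Sub_\gamma$ consists of the usc functions $\Phi\in\mathcal H_\gamma$ with $0<\|\Phi\|<+\infty$ and
$\I\Phi\geq0$ in $\HH$ that are invariant under the orthogonal maps fixing $e_N$.
\end{itemize}
The invariance can always be arranged, by taking the maximum over this compact group. Define
\begin{equation}\label{defgs}
\gs=\sup\{\gamma>0:\ \Sup_\gamma\neq\emptyset\}.
\end{equation}

When $\I=\I^-_N$, in this section we test subsolutions at $x$ only with frames whose lines through $x$
miss the origin. For $w\in\mathcal H_\gamma$ with $\gamma>1$ this changes nothing. Indeed, if $w(x)>0$
the radial direction contributes $+\infty$, and if $w(x)=0$ every direction contributes a nonnegative
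amount.

\begin{lemma}\label{stabsub}
Let $w_j$ be usc with $0\leq w_j\leq C|x|^{-\gamma_j}$ and $\I w_j\geq-\eps_j|x|^{-\gamma_j-2s}$ in $\HH$,
where $\gamma_j\to\gamma\in J$ and $\eps_j\to\eps\geq0$. Then the upper relaxed limit $w$ satisfies
$\I w\geq-\eps|x|^{-\gamma-2s}$ in $\HH$. The same is true for the usc envelope of the supremum of a family
with common $C$, $\gamma$ and $\eps$.
\end{lemma}

\begin{proof}
Argue as in Lemma \ref{stab}, now with Fatou's lemma for upper limits. For $\I^-_N$ the frame is fixed and
its lines stay away from the origin, so the integrands are dominated. For $\I^+_N$ take a convergent
sequence of almost maximizing frames. The functions $|y|^{-\gamma_j}$ are then uniformly integrable on
bounded segments, because $\gamma<1$.
\end{proof}

\subsection{Boundary behaviour and rigidity}

\begin{lemma}\label{bdry}
Let $\gamma\in J$ and $w\in\mathcal H_\gamma$.
\begin{itemize}
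\item[(i)] If $w$ is usc, $\|w\|\leq1$ and $\I w\geq-|x|^{-\gamma-2s}$ in $\HH$, then
$w\leq Cd^s|x|^{-\gamma-s}$. The constant $C$ is independent of $w$ and locally bounded for $\gamma\in J$.
\item[(ii)] If $w>0$ and $\I^-_Nw\leq0$ in $\HH$, then $w\geq c\,d^s|x|^{-\gamma-s}$ for some $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity and semicontinuity, it suffices to compare $w$ with $d^s$ in $B_{1/8}(z)$, uniformly for
$z\in\partial\HH$ with $|z|=1$. Let $\zeta$ be smooth, with $0\leq\zeta\leq1$, $\zeta=0$ in $B_{1/8}(z)$ and
$\zeta=1$ outside $B_{1/4}(z)$. Put $\bar d=\min\{d,1\}$ and $\sigma=3s/2$. By \eqref{dmu} and
\eqref{frame}, for every frame and for $0<d<\frac12$,
\begin{equation}\label{bar}
|\I_E\bar d^{\,s}|\leq C,\qquad |\I_E\zeta|\leq C,\qquad \I_E\bar d^{\,\sigma}\geq\kappa_\sigma d^{\sigma-2s}-C .
\end{equation}

(i) The function $w_1=w\one_{\{|x|\geq1/2\}}$ is bounded by $2^\gamma$, and $\I^+_Nw_1\geq-C_1$ in
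$B_{1/4}(z)\cap\HH$. For $\I=\I^+_N$ this holds because the part removed has bounded integrals on lines. For
$\I=\I^-_N$ use a frame with $\langle\xi_i,x\rangle=|x|/\sqrt N$ for all $i$, whose lines miss $B_{1/2}$.

By \eqref{bar} we can choose first $\rho>0$ small and then $A$ large so that
$b=A(2\bar d^{\,s}-\bar d^{\,\sigma})+2^\gamma\zeta$ satisfies $\I^+_Nb<-C_1$ for $0<d<\rho$ and
$b\geq2^\gamma$ for $d\geq\rho$. A positive maximum of $w_1-b$ would be attained in
$B_{1/4}(z)\cap\{0<d<\rho\}$, which is impossible. Hence $w\leq2Ad^s$ in $B_{1/8}(z)$.

(ii) The function $b=\bar d^{\,s}+\bar d^{\,\sigma}-2\zeta$ is nonpositive outside $B_{1/4}(z)\cap\HH$, and
$\I^-_Nb>0$ for $0<d<\rho$ if $\rho$ is small. Choose $c>0$ with $w\geq2c$ on
$\overline B_2\cap\{d\geq\rho\}$. Then $w-cb$ cannot have a negative minimum, so $w\geq c\,d^s$ in
$B_{1/8}(z)$.
\end{proof}

The next lemma is an analogue of the result of Caffarelli and Silvestre \cite{CS} on differences of
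viscosity solutions. To keep the singularity fixed, we double the variables in the group of similarities
instead of the group of translations.

\begin{lemma}\label{diff}
Let $\gamma\in J$, $\Phi\in\Sub_\gamma$ and $U\in\Sup_\gamma$, with $U\geq\Phi$. If $\I U+f(x)\leq0$ in $\HH$
for a lsc function $f\geq0$, then $\I^-_N(U-\Phi)+f\leq0$ in $\HH$.
\end{lemma}

\begin{proof}
By Lemma \ref{stab} it suffices to treat $w=V-\Phi$, where $V=(1+\theta)U$ and $\theta>0$. Note that
$\I V+f\leq0$. Let $\varphi$ be a strict lower test for $w$ at $x_0$ on $\overline B_{2r}(x_0)\subset\HH$,
with $r<|x_0|/8$.

\smallskip\noindent
\textbf{Step 1.} There is $K$ such that, for all $x\in B_r(x_0)$ and all unit vectors $\xi$,
\begin{equation}\label{line}
\int_{|\tau|>r}\frac{|x+\tau\xi|^{-\gamma}}{|\tau|^{1+2s}}\,d\tau\leq
K+K\int_{|\tau|>r}\frac{U(x+\tau\xi)}{|\tau|^{1+2s}}\,d\tau .
\end{equation}
Write the line as $y_0+t\xi$ with $y_0\perp\xi$, oriented so that $x=y_0+T\xi$ with $T\geq0$. Put
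$\eps=|y_0|$. The left side is bounded unless $\eps$ is small. In that case $T/2>r$ and $\xi_N\geq c$. So,
for a fixed $L$, the points with $t\geq L\eps$ lie in a fixed cone $\{y_N\geq c|y|\}$, where
$U\geq c|y|^{-\gamma}$. Only the segment $|t|\leq T/2$ can make the left side large, and there the kernel is
comparable to a constant. Thus \eqref{line} follows from
\[
\int_{-T/2}^{T/2}(\eps^2+t^2)^{-\gamma/2}dt\leq C\int_{L\eps}^{T/2}(\eps^2+t^2)^{-\gamma/2}dt,
\qquad\text{valid for }4L\eps\leq T .
\]

\smallskip\noindent
\textbf{Step 2.} Let $G=\{\lambda O:\lambda>0,\ O\in SO(N)\}$, with the Hilbert--Schmidt norm. Let
$(x_n,g_n)$ minimize
\[
V(x)-\Phi(gx)-\varphi(x)+n|g-I|^2\qquad\text{over }x\in\overline B_{2r}(x_0),\ g\in G,\ |g-I|\leq\tfrac12 .
\]
Set $\Phi_n=\Phi\circ g_n$ and $w_n=V-\Phi_n$. By semicontinuity and strict contact, $g_n\to I$,
$x_n\to x_0$ and $w_n(x_n)\to w(x_0)$. By invariance, $\I\Phi_n\geq0$ near $x_n$.

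Since $G$ acts transitively on $\RN\setminus\{0\}$, there is a smooth map $y\mapsto h(y)\in G$ near $x_n$
with $h(y)x_n=y$ and $h(x_n)=I$. The competitors $(x_n,g_nh(y))$ yield an upper test for $\Phi_n$ at $x_n$.
The competitors $(y,g_nh(y)^{-1})$ yield a lower test for $V$ at $x_n$. Choose radii $\rho_n\to0$ so small
that, for both tests and all frames, the integrals over $\tau<\rho_n$ are $o(1)$.

If $\I=\I^+_N$, let $E_n$ be almost maximizing for the test of $\Phi_n$. If $\I=\I^-_N$, let $E_n$ be almost
minimizing for the test of $V$. In the latter case no line of $E_n$ contains the origin, since $V$ is not
integrable on such a line. In both cases the two viscosity inequalities hold for $E_n=\{\xi_i^n\}$ up to
$o(1)$, and all the integrals are finite. Subtracting,
\begin{equation}\label{subtr}
C_s\sum_i\int_{\rho_n}^{+\infty}\frac{\delta w_n(x_n,\tau\xi_i^n)}{\tau^{1+2s}}\,d\tau+f(x_n)\leq o(1).
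\end{equation}

\smallskip\noindent
\textbf{Step 3.} We may assume $E_n\to E$. For $\tau\leq r$, minimality gives
$\delta w_n(x_n,\tau\xi)\geq\delta\varphi(x_n,\tau\xi)$. For the tails, note that $\Phi-U\leq0$, so
semicontinuity on the unit sphere and homogeneity give $\Phi_n\leq U+\omega_n|y|^{-\gamma}$ with
$0<\omega_n\to0$. Hence, for large $n$,
\[
\tilde w_n:=(1+\theta-K\omega_n)U-\Phi_n+\omega_n|y|^{-\gamma}\geq0 ,
\]
and the lower relaxed limit of $\tilde w_n$ is at least $w$. By \eqref{line}, on each line the integral of
$w_n|\tau|^{-1-2s}$ over $|\tau|>r$ is at least that of $\tilde w_n|\tau|^{-1-2s}$ minus $K\omega_n$. Fatou's
lemma in \eqref{subtr} now gives $\I_Ew^{\varphi,r}(x_0)+f(x_0)\leq0$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\gamma\in J$, $\Phi\in\Sub_\gamma$ and $U\in\Sup_\gamma$, and suppose that $\I U+f\leq0$ in $\HH$ for a
lsc function $f\geq0$. Then $U=t\Phi$ for some $t>0$, and $f\equiv0$.
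\end{proposition}

\begin{proof}
We first show that $U$ is finite at some point where $\Phi>0$. Put $\vartheta(x)=x_N/|x|$. By symmetry,
$\{\Phi>0\}=\{\vartheta\in A\}$ for a Borel set $A\subset(0,1]$. Consider a line that passes through a point
$x\in\HH$ and misses the origin. On it, $\vartheta$ is analytic and takes every value in $(0,\vartheta(x))$.

Suppose that $A$ is a null set. Then $\Phi=0$ almost everywhere on each such line. At a maximum point $x$ of
$\Phi$ on the unit sphere, $\varphi(y)=\|\Phi\|\,|y|^{-\gamma}$ is an upper test. Every nonradial direction
satisfies $\I_\xi\Phi^{\varphi,r}(x)\leq C-cr^{-2s}$. The radial direction matters only when $\gamma<1$, and
then it contributes at most $C$. For small $r$ this contradicts $\I\Phi\geq0$.

So $A\cap(0,a)$ has positive measure for some $a<1$. Lipschitz maps preserve null sets. Hence, if
$\vartheta(x)>a$, every nonradial line through $x$ meets $\{\Phi>0\}\cap\{\vartheta<a\}$ in a set of positive
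length. If $U=+\infty$ on $\{\Phi>0\}$, then $U$ has no lower test in the cone $\{\vartheta>a\}$, and so
$U=+\infty$ there. By Lemma \ref{smp} this contradicts $U\in\Sup_\gamma$.

It follows that $t=\sup\{t':U\geq t'\Phi\}$ is finite, and it is positive by Lemma \ref{bdry}. By Lemma
\ref{diff}, $w=U-t\Phi\geq0$ satisfies $\I^-_Nw+f\leq0$. If $w\not\equiv0$, Lemmas \ref{smp} and \ref{bdry}
give $w\geq c\,d^s|x|^{-\gamma-s}\geq c'\Phi$, against the definition of $t$. Hence $w\equiv0$, and the test
$\varphi=0$ gives $f\equiv0$.
\end{proof}

As a consequence,
\begin{equation}\label{order}
\gamma\in J,\quad\Sub_\gamma\neq\emptyset\quad\Longrightarrow\quad\gs\leq\gamma .
\end{equation}
Indeed, if $U\in\Sup_{\gamma'}$ with $\gamma'>\gamma$, then by Lemma \ref{power} the function
$U^{\gamma/\gamma'}\in\Sup_\gamma$ satisfies the hypothesis of Proposition \ref{rigid} with some $f>0$.

\subsection{Construction of the solution}

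\begin{lemma}\label{examples}
The inequalities $\bar\gamma(N,s)\leq\gs(\I^+_N)<1$ and $N-s\leq\gs(\I^-_N)<+\infty$ hold. In particular
$\gs\in J$.
\end{lemma}

\begin{proof}
\textbf{Lower bounds.} For $\I^+_N$, the function $\one_{\HH}|x|^{-\bar\gamma}$ belongs to
$\Sup_{\bar\gamma}$ by \eqref{radial}. For $\I^-_N$, consider $P=d^s|x|^{-N}$. It is the Kelvin transform of
$d^s$, so $(-\Delta)^sP=0$ in $\HH$ (see \cite{BZ}). In polar coordinates this says that $\I_\xi P(x)$ has
mean zero over $\xi$. Thus $\I_EP(x)$ has mean zero over $E\in\mathcal V_N$, and $P\in\Sup_{N-s}$.

\smallskip\noindent
\textbf{Upper bound for $\I^+_N$.} Let $\sigma=3s/2$, $\gamma\in(0,1)$ and $\Phi=d^\sigma|x|^{-\gamma-\sigma}$.
Fix $x\in\HH$ with $|x|=1$, and a frame with $\xi_1=x$. Since $\Phi(x+\tau x)=x_N^\sigma(1+\tau)^{-\gamma}$
for $\tau>-1$, we have $\I_{\xi_1}\Phi(x)=a(\gamma)x_N^\sigma$, where $a(\gamma)\to+\infty$ as
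$\gamma\to1^-$. For $\xi\perp x$,
\[
\Phi(x+\tau\xi)=\frac{d^\sigma(x+\tau\xi)}{(1+\tau^2)^{(\gamma+\sigma)/2}}
\geq d^\sigma(x+\tau\xi)-C(1+|\tau|)^\sigma\min\{\tau^2,1\}.
\]
Using \eqref{dmu} and $\sum_{i\geq2}\langle\xi_i,e_N\rangle^2=1-x_N^2$, we get
\[
\I^+_N\Phi(x)\geq a(\gamma)x_N^\sigma+\kappa_\sigma(1-x_N^2)x_N^{\sigma-2s}-C,
\]
with $C$ independent of $\gamma$. For $\gamma$ close to $1$, the right side is positive for all
$x_N\in(0,1]$. Now apply \eqref{order}.

\smallskip\noindent
\textbf{Upper bound for $\I^-_N$.} Let $H=d\,|x|^{-N}$. For $x\in\HH$ and $|y|\leq\frac12$ set
\begin{equation}\label{ell}
\ell_x(y)=\log\frac{H(x+x_Ny)}{H(x)} .
\end{equation}
The derivatives of $\ell_x$ up to order three are bounded uniformly in $x$, and
\[
|D\ell_x(0)|^2=1+N(N-2)\,x_N^2/|x|^2\geq1 .
\]
Let $m\geq1$. Since $e^t\geq1+t$, we have $\delta(e^{m\ell_x})(0,\tau\xi)\geq-Cm\tau^2$ for
$\tau\leq\frac12$ and every $\xi$. Each frame contains a vector $\xi$ with
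$|\langle D\ell_x(0),\xi\rangle|\geq1/\sqrt N$. For this vector,
$\delta(e^{m\ell_x})(0,\tau\xi)\geq e^{cm\tau}-2$ when $\tau\leq c$. As $H\geq0$, we obtain
\[
x_N^{2s}H(x)^{-m}\,\I_E(H^m)(x)\geq c\,e^{cm}-Cm
\]
for every frame. Hence $H^m\in\Sub_{m(N-1)}$ for large $m$, and \eqref{order} applies.
\end{proof}

\begin{proposition}\label{perron}
For every $\gamma\in J$, at least one of $\Sub_\gamma$ and $\Sup_\gamma$ is nonempty.
\end{proposition}

\begin{proof}
Put $f=|x|^{-\gamma-2s}$. Let $\mathcal F$ be the set of usc functions $w\in\mathcal H_\gamma$ with
$\|w\|<+\infty$ and $\I w\geq-f$ in $\HH$. It contains $0$.

Suppose that $\|w_j\|\to+\infty$ for some $w_j\in\mathcal F$, and let $\Phi$ be the upper relaxed limit of
$w_j/\|w_j\|$. Then $\|\Phi\|=1$ by compactness of the sphere. Also $\Phi\in\mathcal H_\gamma$ by Lemma
\ref{bdry}, and $\I\Phi\geq0$ by Lemma \ref{stabsub}. After symmetrization, $\Phi\in\Sub_\gamma$.

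Otherwise the same two lemmas show that the usc envelope $W$ of $\sup\mathcal F$ belongs to $\mathcal F$. We
claim that its lsc envelope $W_*$ satisfies $\I W_*+f\leq0$ in $\HH$. Then $W_*\not\equiv0$, and so
$W_*\in\Sup_\gamma$.

If the claim fails, there is a strict lower test $\varphi$ for $W_*$ on a ball $\overline B_{2r}(x_0)$ with
$\I(W_*)^{\varphi,r}(x_0)>-f(x_0)$. Let $\psi_{x,c}$ be equal to $\varphi+c$ in $B_r(x)$ and to $W_*$
elsewhere. By Fatou's lemma, $(x,c,E)\mapsto\I_E\psi_{x,c}(x)$ is lsc, and $\mathcal V_N$ is compact. Hence
there is $\rho<r$ such that $\I\psi_{x,c}(x)>-f(x)$ for $x\in B_\rho(x_0)$ and all small $c>0$. Take $c$ so
small that also $\varphi+c<W_*$ on $\overline B_{2r}(x_0)\setminus B_\rho(x_0)$. Define
$\widetilde W=\max\{W,\varphi+c\}$ in $B_{2r}(x_0)$ and $\widetilde W=W$ elsewhere.

The function $\widetilde W$ is usc and satisfies $\I\widetilde W\geq-f$. At points where $\widetilde W=W$ this
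follows from $\widetilde W\geq W$. At any other point $x$ it follows from $\widetilde W\geq\psi_{x,c}$, with
equality at $x$. By Lemma \ref{stabsub}, the usc envelope of
$\sup_{\lambda>0}\lambda^\gamma\widetilde W(\lambda x)$ belongs to $\mathcal F$, so $\widetilde W\leq W$. But
$\varphi(x_0)+c>W_*(x_0)$, so $\widetilde W>W$ at some point near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take $\gamma_j\in J$ decreasing strictly to $\gs$. By \eqref{defgs} and Proposition \ref{perron}, there are
$\Phi_j\in\Sub_{\gamma_j}$ with $\|\Phi_j\|=1$. By Lemmas \ref{stabsub} and \ref{bdry}, their upper relaxed
limit $\Phi$ belongs to $\Sub_{\gs}$.

Next take $U_j\in\Sup_{\gamma_j'}$ with $\gamma_j'\to\gs$, and fix a closed ball $B\subset\HH$. By Lemma
\ref{smp} we can normalize so that $\min_BU_j=1$. The lower relaxed limit $U$ is at least $1$ in the interior
of $B$, and at most $1$ at some point of $B$. By Lemma \ref{stab}, $U\in\Sup_{\gs}$.

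Proposition \ref{rigid} gives $U=t\Phi$. Therefore $\Phi$ is continuous in $\RN\setminus\{0\}$, positive in
$\HH$, and a solution. The same proposition shows that every element of $\Sup_{\gs}$ is a multiple of $\Phi$.
Lemma \ref{bdry} gives the two-sided estimate.

Let $\Phi'$ be a solution as in the statement, homogeneous of degree $-\gamma'$. Then $\gamma'\leq\gs$ by
\eqref{defgs}. If $\gamma'<\gs$, choose $m\geq1$ with $m\gamma'\in J$ and $m\gamma'<\gs$. By convexity
$(\Phi')^m$ is a subsolution, and its symmetrization contradicts \eqref{order}. Hence $\gamma'=\gs$.

It remains to show that the lower bounds of Lemma \ref{examples} are strict. In case of equality,
$\one_{\HH}|x|^{-\bar\gamma}$, respectively $P$, would be a multiple of $\Phi$. The first function is
discontinuous on $\partial\HH\setminus\{0\}$. For the second, $E\mapsto\I_EP(x)$ would be nonnegative with mean
zero. This is impossible, since that map is lsc and equals $+\infty$ at the frames containing $x/|x|$.
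\end{proof}

\section{Liouville-type results}\label{non}

\subsection{The range $-1\leq p<1$}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $u$ be a positive supersolution. If $-1<p<1$, Lemma \ref{power} with $\theta=\frac{1-p}2$ shows that
$\theta^{-1/2}u^\theta$ is a positive supersolution for the exponent $-1$. So we may assume $p=-1$.

Let $m=\inf_{\HH}u/d^s\in[0,+\infty)$, and fix $\eps>0$ with $k\kappa\,\eps(2^sm+\eps)<1$. For
$z'\in\R^{N-1}$ and $R>0$, set $z=(z',R)$ and
\[
w(x)=m\,d(x)^s+\eps R^{-s}\big(R^2-|x-z|^2\big)_+^s .
\]
Then $u\geq w$ outside $B_R(z)$. In $B_R(z)$ we have $w\leq(2^sm+\eps)R^s$, and \eqref{dmu} and \eqref{tors}
give $\I w=-k\kappa\eps R^{-s}$. If $u-w$ had a negative minimum at some $x\in B_R(z)$, then
\[
k\kappa\eps R^{-s}\geq\frac1{u(x)}>\frac1{w(x)}\geq\frac{R^{-s}}{2^sm+\eps},
\]
against the choice of $\eps$. Thus $u\geq w$. Evaluating at $(z',t)$ and letting $R\to+\infty$, we find
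$u(z',t)\geq(m+2^s\eps)t^s$ for all $z'$ and $t>0$. This contradicts the definition of $m$.
\end{proof}

\subsection{Lower bounds at infinity}

\begin{lemma}\label{comp}
Let $\I$ be one of $\I^\pm_k$. Let $\psi\geq0$ be bounded, usc and vanishing at infinity, with $\I\psi\geq0$
at all points of $\{\psi>0\}\setminus\overline B_{R_0}$. Suppose that $v>0$ and $\I v+v^p\leq0$ in an open set
containing the closed $1$-neighbourhood of $\overline B_{R_0}\cup\{\psi>0\}$, and that $v\geq0$ is lsc in
$\RN$. Then $v\geq c\psi$ for some $c>0$.
\end{lemma}

\begin{proof}
Multiply $\psi$ by a constant so that $\sup\psi\leq\min_{\overline B_{R_0+1}}v$, and suppose that $\psi>v$
somewhere. Then $\psi(y)-v(x)-n|x-y|^2$ has a positive maximum at some $(\bar x,\bar y)$. Fix $n$ so large
that $|\bar x-\bar y|<1$. Since $v(\bar x)<\psi(\bar y)$, we have $|\bar x|>R_0+1$ and $|\bar y|>R_0$.
Moreover
\[
\psi(\bar y+z)-\psi(\bar y)\leq v(\bar x+z)-v(\bar x)\qquad\text{for all }z .
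\]
The penalization provides quadratic tests for both functions. Comparing the two viscosity inequalities with
radius $r$ gives $v(\bar x)^p\leq Cnr^{2-2s}$, which is false for small $r$.
\end{proof}

To apply this lemma we have to remove the singularity of $\Phi$.

\begin{proposition}\label{trunc}
Let $\I$ be $\I^+_N$ or $\I^-_N$ and let $\gamma=\gs(\I)$. There are $R_0\geq4$ and a function $\psi$ as in
Lemma \ref{comp} such that $\psi=0$ for $x_N<-3$, and $\psi\geq c|x|^{-\gamma}$ for $x_N\geq|x|/2$ and
$|x|\geq R_0$.
\end{proposition}

\begin{proof}
Let $\Phi$ be given by Theorem \ref{thB}.

\smallskip\noindent
\textbf{The case $\I^+_N$.} Take $\psi=\Phi\one_{\{|x|\geq1\}}+M\one_{\overline B_3}$, and let $|x|>4$. Since
$\gamma<1$, the removal of $\Phi\one_{B_1}$ lowers $\I_\xi$ at $x$ by at most $C|x|^{-1-2s}$, and only if the
line meets $B_1$. Such a line crosses $B_3$ in a chord of length at least $4$, which adds at least
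$cM|x|^{-1-2s}$. For large $M$ no $\I_\xi$ decreases, so $\psi$ is a subsolution.

\smallskip\noindent
\textbf{The case $\I^-_N$.} Now $\gamma>1$. Let $\Phi_1=\chi\Phi$, where $0\leq\chi\leq1$ is continuous,
vanishes near $0$ and equals $1$ outside $B_1$. Let $\eta\in C_c^\infty(B_1)$ be nonnegative with integral $1$,
and put $\Psi=\Phi_1*\eta$. Then $0\leq\Psi(y)\leq C(1+|y|)^{-\gamma}$. We prove the following two facts for
large $R=|x|$ and every $E\in\mathcal V_N$.
\begin{itemize}
\item[(a)] If the lines of $E$ through $x$ miss $\overline B_2$, then $\I_E\Psi(x)\geq0$.
\item[(b)] In any case, $\I_E\Psi(x)\geq-CR^{-1-2s}$.
\end{itemize}
A line meeting $\overline B_2$ crosses $B_3$ in a chord of length at least $4$. So, as in the first case,
$\psi=\Psi+M\one_{\overline B_3}$ has the required properties when $M$ is large.

\smallskip\noindent
\emph{Proof of (a).} The lines of $E$ through points near $\overline B_1(x)$ miss $\overline B_1$. Hence
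$\I_E\Phi_1\geq0$ near $\overline B_1(x)$ in the viscosity sense. At points outside $\HH$ this holds because
$\Phi_1$ attains its minimum there.

For small $\eps$, the sup-convolution $v_\eps(y)=\max_z\{\Phi_1(z)-|y-z|^2/\eps\}$ is also a subsolution near
$\overline B_1(x)$. It is bounded and semiconvex, hence twice differentiable almost everywhere. At such points
of $B_1(x)$ we get $\I_Ev_\eps\geq0$ classically, by letting the radius of the test tend to $0$. Since
$\delta v_\eps(y,z)\geq-C_\eps\min\{|z|^2,1\}$, Tonelli's theorem gives $\I_E(v_\eps*\eta)(x)\geq0$. Finally,
$v_\eps*\eta\to\Psi$ uniformly together with all derivatives.

\smallskip\noindent
\emph{Proof of (b).} For $\frac12\leq\lambda\leq2$ and $|y|\geq4$, homogeneity gives
\[
F(\lambda,y):=\Psi(\lambda y)=\lambda^{N-\gamma}\int\Phi(z)\,\eta(\lambda(y-z))\,dz .
\]
Consequently
\begin{equation}\label{F}
\text{every derivative of $F$ with respect to $(\lambda,y)$ is }O(|y|^{-\gamma}).
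\end{equation}
By (a), we may assume that the line with direction $\xi_1$ meets $\overline B_2$. After changing the sign of
$\xi_1$ if necessary, $x=a\xi_1+z$ with $z\perp\xi_1$, $|z|\leq2$ and $R-2\leq a\leq R$. Define
$\alpha\in(0,\frac\pi2)$ by $\sin\alpha=5/a$, and set
\[
\xi_1'=\cos\alpha\,\xi_1+\sin\alpha\,\xi_2,\qquad \xi_2'=\cos\alpha\,\xi_2-\sin\alpha\,\xi_1,\qquad
E'=\{\xi_1',\xi_2',\xi_3,\dots,\xi_N\}.
\]
Then $3\leq|\langle x,\xi_2'\rangle|\leq7$. So the line with direction $\xi_1'$ misses $\overline B_2$, while
the lines with directions $\xi_2',\xi_2,\dots,\xi_N$ miss $B_{R/2}$. By (a), $\I_{E'}\Psi(x)\geq0$. It
therefore suffices to prove
\begin{equation}\label{two}
|\I_{\xi_1}\Psi(x)|+|\I_{\xi_1'}\Psi(x)|\leq CR^{-1-2s},\qquad
|\I_{\xi_2}\Psi(x)-\I_{\xi_2'}\Psi(x)|\leq CR^{-\gamma-2s}.
\end{equation}

Let $\xi$ be $\xi_1$ or $\xi_1'$. Then $R\xi=x+v$ with $|v|\leq C$, and
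\[
\Psi(x+tR\xi)=F\Big(1+t,\;x+\frac{t}{1+t}\,v\Big)\qquad\text{for }|t|\leq\tfrac12 .
\]
By \eqref{F}, $|\delta\Psi(x,\tau\xi)|\leq CR^{-\gamma-2}\tau^2$ for $\tau\leq R/2$, so this range contributes
$O(R^{-\gamma-2s})$. The range $\tau>R/2$ contributes $O(R^{-1-2s})$, because $\gamma>1$ makes the integrals of
$\Psi$ on lines uniformly bounded. This proves the first estimate.

For the second, the key point is that $\xi_2'-\xi_2$ is radial to leading order. Since $\xi_1=(x-z)/a$, we have
$\xi_2'=\xi_2+R^{-2}(bx+v)$ for some $b\in\R$ and $v\in\RN$ with $|b|+|v|\leq C$. For
$0\leq\sigma\leq R^{-2}$ and $|\tau|\leq R/2$, put
\[
Q(\tau,\sigma)=\Psi\big(x+\tau\xi_2+\sigma\tau(bx+v)\big)
=F\Big(1+b\sigma\tau,\;x+\tau\,\frac{\xi_2+\sigma v}{1+b\sigma\tau}\Big).
\]
Here $|b\sigma\tau|\leq C/R$, and the second argument of $F$ has norm at least $R/4$. By \eqref{F},
\[
|\partial_\tau^2\partial_\sigma Q|\leq CR^{-\gamma}\ \text{ if }|\tau|\leq1,\qquad
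|\partial_\sigma Q|\leq CR^{-\gamma}\tau^2\ \text{ if }1\leq|\tau|\leq R/2 .
\]
Also $Q(0,\sigma)=\Psi(x)$. Integrating in $\sigma$, we find
\[
|\delta\Psi(x,\tau\xi_2')-\delta\Psi(x,\tau\xi_2)|\leq CR^{-\gamma-2}\tau^2\qquad\text{for }\tau\leq R/2 .
\]
For $\tau>R/2$ both second differences are $O(R^{-\gamma})$, since the two lines miss $B_{R/2}$. Integration
against $\tau^{-1-2s}$ completes the proof of \eqref{two}.
\end{proof}

\subsection{The operators $\I^\pm_N$}

\begin{proof}[Proof of Theorem \ref{thC}, nonexistence]
Put $\gamma=\gs(\I)$, and let $u$ be a nontrivial supersolution with $-1\leq p\leq1+2s/\gamma$. By Lemma
\ref{smp}, $u>0$ in $\HH$. Theorem \ref{thD} excludes $p<1$, and Lemma \ref{upper} with large $R$ excludes
$p=1$.

Let $p>1$. Apply Lemma \ref{comp} to $v=u(\cdot+(R_0+2)e_N)$ and to the function $\psi$ of Proposition
\ref{trunc}. Together with Lemma \ref{upper}, this gives
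\begin{equation}\label{squeeze}
cR^{-\gamma}\leq\inf_{B_R(8Re_N)}u\leq CR^{-\frac{2s}{p-1}}\qquad\text{for all large }R .
\end{equation}
Hence $p=1+2s/\gamma$. For this exponent, the functions $\lambda^\gamma u(\lambda x)$ are supersolutions of
\eqref{P}. Consider
\begin{equation}\label{blow}
U(x)=\liminf_{\lambda\to+\infty,\ y\to x}\lambda^\gamma u(\lambda y).
\end{equation}
Then $U\in\mathcal H_\gamma$, and $\I U+U^p\leq0$ in $\HH$ by Lemma \ref{stab}. By \eqref{squeeze}, $U$ is
positive in $B_1(8e_N)$ and finite at some point of its closure. Thus $U\in\Sup_\gamma$. Since
$\Sub_\gamma\neq\emptyset$, Proposition \ref{rigid} with $f=\min\{U^p,1\}$ gives $U\equiv0$, a contradiction.
\end{proof}

\subsection{The operators $\I^+_k$ with $k<N$}

\begin{lemma}\label{restr}
Let $k<N$, and let $u$ be a nontrivial supersolution of \eqref{P} for $\I^+_k$. Write
$x=(y,z)\in\R^k\times\R^{N-k}$, and fix $z_0$ with positive last coordinate. Then $v=u(\cdot,z_0)$ satisfies
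$\I^+_kv+v^p\leq0$ in $\R^k$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a strict lower test for $v$ on $\overline B_{2r}(y_0)$, with $r$ small. Minimize
$u(y,z)-\varphi(y)+n|z-z_0|^2$ over $\overline B_{2r}(y_0)\times\overline B_{2r}(z_0)$. The minimum points
satisfy $(y_n,z_n)\to(y_0,z_0)$ and $u(y_n,z_n)\to v(y_0)$. Write the inequality for $u$ at $(y_n,z_n)$ with
radius $r$ and any orthonormal basis $E$ of $\R^k\times\{0\}$. The penalization is constant along the lines of
$E$. Since $u$ is lsc, Fatou's lemma gives $\I_Ev^{\varphi,r}(y_0)+v(y_0)^p\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}, nonexistence]
Suppose that there is a nontrivial supersolution, with $p\leq1+2s/\bar\gamma$ if $\bar\gamma$ exists. By Lemmas
\ref{restr} and \ref{smp}, there is a function $v>0$ with $\I^+_kv+v^p\leq0$ in $\R^k$. What follows is
essentially the whole-space Liouville theorem of \cite{BGT}. We include a proof because we allow every real $p$
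and make no integrability assumption.

If $p\leq1$, Lemma \ref{upper} gives $v(0)^{p-1}\leq\Lambda R^{-2s}$ for every $R$, which is absurd.

If $p>1$, \eqref{radial} provides $\gamma\in(0,1)$ with $c_k(\gamma)\geq0$ and $\gamma\leq\frac{2s}{p-1}$. As
in the first case of Proposition \ref{trunc}, the function
$\psi=|y|^{-\gamma}\one_{\{|y|\geq1\}}+M\one_{\overline B_3}$ is a subsolution for $|y|>4$ when $M$ is large.
Lemma \ref{comp} gives $v\geq c|y|^{-\gamma}$ for $|y|\geq1$. So, by Lemma \ref{upper}, $v$ satisfies
\eqref{squeeze} in $\R^k$, and $\gamma=\frac{2s}{p-1}$.

Define $U$ from $v$ by \eqref{blow}. It is homogeneous of degree $-\gamma$, it satisfies $\I^+_kU+U^p\leq0$ in
$\R^k\setminus\{0\}$, and $t=\min_{|y|=1}U$ is positive and finite. The function $t|y|^{-\gamma}$ touches $U$
from below on the unit sphere. Hence $tc_k(\gamma)+t^p\leq0$, a contradiction.
\end{proof}

\section{Existence of supersolutions}\label{exi}

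For $p<-1$ and $\I=\I^\pm_N$, a suitable multiple of $d^{2s/(1-p)}$ is a supersolution, by \eqref{dmu} and
\eqref{frame}. This is the example of \cite[Theorem 1.7]{GI}. The following proposition completes the proofs of
Theorems \ref{thA} and \ref{thC}.

\begin{proposition}
Assume either that $\I=\I^+_k$, $k<N$ and $p>1+2s/\bar\gamma$, or that $\I=\I^\pm_N$ and $p>1+2s/\gs(\I)$. Then
\eqref{P} has a supersolution $u\in C(\RN)$ that is positive in $\HH$, zero elsewhere, and tends to $0$ at
infinity.
\end{proposition}

\begin{proof}
Let $\gamma=\frac{2s}{p-1}$. In the first case set $V=|x|^{-\gamma}$. Then $\I V+cV^p\leq0$ in $\HH$ by
\eqref{radial}, because $\gamma<\bar\gamma$. In the second case set $V=\Phi^{\gamma/\gs}$. Then
$V^{p-1}\leq C|x|^{-2s}\leq Cd^{-2s}$, so Lemma \ref{power} gives the same inequality. For small $\eps$, the
function $b=\eps V(\cdot+e_N)$ satisfies $\I b+b^p\leq0$ in $\HH$. It is continuous and positive on
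$\overline{\HH}$ and tends to $0$ at infinity.

To make it vanish on the boundary, let $S(a,b)=(a^{1-p}+b^{1-p})^{1/(1-p)}$ for $a,b>0$. This function is
concave, increasing and $1$-homogeneous, with $S\leq\min\{a,b\}$ and $\partial_bS=(S/b)^p$. Put $u=S(d^s,b)$ in
$\HH$ and $u=0$ elsewhere. Then $u$ is continuous and tends to $0$ at infinity.

Fix $x\in\HH$. By concavity and homogeneity, $u\leq\alpha d^s+\beta b$ in $\RN$ with equality at $x$, where
$\alpha>0$ and $\beta=(u(x)/b(x))^p$ are constants. If $\varphi$ is a lower test for $u$ at $x$, then
$\phi=(\varphi-\alpha d^s)/\beta$ is a lower test for $b$. Since $\I_\xi d^s=0$ for every $\xi$,
\[
\I u^{\varphi,r}(x)\leq\beta\,\I b^{\phi,r}(x)\leq-\beta\, b(x)^p=-u(x)^p. \qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\begin{proposition}
As $s\to1^-$, we have $\gs(\I^+_N)\to1$ and $\gs(\I^-_N)\to N-1$.
\end{proposition}

\begin{proof}
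Let $H$ and $\ell_x$ be as in \eqref{ell}, fix $m>0$, and let $s\geq\frac34$. Since $H$ is harmonic in $\HH$, we
have $\Delta e^{m\ell_x}(0)=m(m-1)|D\ell_x(0)|^2$. Taylor's formula on $\tau\leq\frac12$ gives, uniformly in
$x\in\HH$, $E\in\mathcal V_N$ and $s$,
\begin{equation}\label{taylor}
\frac{x_N^{2s}\,\I_E(H^m)(x)}{C_s\,H(x)^m}=\frac{2^{2s-2}}{2-2s}\,m(m-1)|D\ell_x(0)|^2+O(1)+T ,
\end{equation}
where
\[
T=\sum_i\int_{|\tau|>1/2}\frac{H(x+x_N\tau\xi_i)^m}{H(x)^m}\,\frac{d\tau}{|\tau|^{1+2s}}\geq0 .
\]
Recall that $|D\ell_x(0)|\geq1$.

If $m>1$, the right side of \eqref{taylor} is positive for $s$ close to $1$. By \eqref{order} and
\eqref{bounds}, $N-s<\gs(\I^-_N)\leq m(N-1)$ for such $s$. Let $m\to1^+$.

If $m(N-1)<1$, then $T$ is uniformly bounded. Indeed, where $|x+x_N\tau\xi_i|\geq|x|/2$, the quotient is at most
$2^{Nm}(1+|\tau|)^m$. On the rest of the line we have $|\tau|\geq|x|/(2x_N)$ and $H(y)^m\leq|y|^{-m(N-1)}$, so
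that part contributes at most $C(x_N/|x|)^{2s-m}\leq C$. Hence the right side of \eqref{taylor} is negative for
$s$ close to $1$. By \eqref{defgs} and \eqref{bounds}, $m(N-1)\leq\gs(\I^+_N)<1$ for such $s$. Let
$m(N-1)\to1^-$.
\end{proof}

\end{document}
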